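\documentclass[twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks
\newcommand{\Oe}{\Omega_\text{eff}}
\newcommand{\Ub}{U_\text{b}}
\newcommand{\Ht}{\tilde H}
\newcommand{\Vt}{\tilde V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Single-field microwave shielding of polar molecules beyond the field-linked limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evaporative cooling of polar molecules relies on a large ratio $\gamma$ of elastic to inelastic collisions. One circularly polarized microwave field provided $\gamma\geq460$ and a degenerate Fermi gas. This shield has two known limits. It fails for linear polarization, and at high power it binds pairs of molecules into field-linked states, which enable three-body loss. Here, we show theoretically that both limits can be removed with a single microwave field and no static field, by dressing the stretched state $|J,m=J\rangle$ on the transition $J\to J+1$. For linear and for circular polarization, we give a sequence of field parameters along which the barrier closes in every direction, the shielded potential has no bound state, and $\gamma$ grows faster than any power of $J$. The proof covers fermions and bosons, includes all nonadiabatic transitions, and allows arbitrary short-range physics. The result is asymptotic and holds in the rotating-wave model of shielding. It does not determine the loss rate of a given molecule at a given $J$.
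\end{abstract}

\maketitle

Ultracold polar molecules give access to quantum matter with strong anisotropic interactions, provided that they survive their own collisions. A blue-detuned microwave field can protect them by creating a repulsive barrier at long range \cite{Karman2018,Lassabliere2018,Anderegg2021}. With one circularly polarized field on the transition $J=0\to1$, Schindewolf \emph{et al.}\ measured an elastic-to-inelastic ratio of at least $\gamma=460(110)$ in fermionic $^{23}$Na$^{40}$K and cooled the gas to $0.36$ times the Fermi temperature $T_\text{F}$ \cite{Schindewolf2022}. For purer polarization they predicted $\gamma\approx5000$.

Two obstacles stand in the way of improving this shield. First, it needs nearly circular polarization. A linearly polarized field leaves an open path to short range \cite{Karman2019}, and the proposed remedies use a static electric field \cite{Karman2020,Wang2026b}. Second, a stronger field deepens the well outside the barrier until it holds field-linked states \cite{Chen2023}, into which molecules recombine \cite{Stevenson2024}. If such states are excluded, the loss rate on the transition $0\to1$ has a nonzero minimum over all field parameters \cite{Jozwiak2026}.

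The well can be compensated by a static field \cite{Gorshkov2008,Wang2026a} or a second microwave field \cite{Karman2025}. Double shielding has produced a molecular condensate \cite{Bigagli2024} and a NaK gas at $0.23(1)\,T_\text{F}$ \cite{Biswas2026}. A numerical survey for bosons found its optimal loss rate to be eight orders of magnitude below the single-field minimum \cite{Jozwiak2026}. Closest to the present work, Dutta and Hutson showed numerically that one circularly polarized field on the transition $1\to2$ avoids bound states up to very high Rabi frequencies \cite{Dutta2026}. They expected higher transitions to shield as well, identified the weakest line component as the best choice, and gave the scaling of its dipole moment. We adopt their choice of the weakest component.

In this work, we prove that a single field can make $\gamma$ arbitrarily large without creating field-linked states, within the universal model of shielding \cite{Dutta2025,Dutta2026}. For circular polarization, this establishes a strong form of the expectation in Ref.~\cite{Dutta2026}. For linear polarization, it gives what is, to our knowledge, the first three-dimensional shield that needs no other field.

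\section*{Shielding of stretched rotational states}

Consider identical rigid rotors with dipole moment $d_0$ and reduced mass $\mu$. We measure lengths in units of $R_3=2\mu d_0^2/(4\pi\varepsilon_0\hbar^2)$ and energies in units of $E_3=\hbar^2/(2\mu R_3^2)$, and set $\hbar=k_\text{B}=1$. The microwave couples the states $a_m=|J,m\rangle$ and $b_m=|J+1,m\rangle$. In the rotating frame,
\begin{equation}
h=\sum_m\Big[\Delta|a_m\rangle\langle a_m|+\frac{\Omega\sqrt{r_m}}{2}\big(|b_{m+q_0}\rangle\langle a_m|+\text{h.c.}\big)\Big].
\end{equation}
For linear ($q_0=0$) and circular ($q_0=-1$) polarization, the relative line strengths are
\begin{equation}
r_m=\begin{cases}[(J+1)^2-m^2]/(2J+1),&q_0=0,\\ (J-m+1)(J-m+2)/2,&q_0=-1.\end{cases}
\end{equation}
Thus $\Omega$ is the Rabi frequency of the weakest component, $m=J$. The molecules occupy its upper dressed state $|{+}\rangle=u\,a_J+v\,b_{J+q_0}$. With $\Oe=\sqrt{\Omega^2+\Delta^2}$, the energy and composition of this state are
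\begin{equation}
W=\frac{\Oe+\Delta}{2},\qquad y=\frac{u^2}{v^2}=\frac{\Oe+\Delta}{\Oe-\Delta}.
\end{equation}

Outside a short-range radius $R_0$, a pair is described by
\begin{equation}
H=p^2+\epsilon+\frac{V(\hat{\bm R})}{R^3},\qquad \epsilon=h_1+h_2-2W.
\label{eq:H}
\end{equation}
Here, $\bm p=-i\nabla$, and $V$ is the resonant part of the dipole-dipole interaction, which exchanges $J$ and $J+1$ between the molecules. All $m$ components and all partial waves are kept. Inside $R_0$ we allow any dynamics, including complete absorption.

In the channel $|{++}\rangle$, second-order perturbation theory gives a potential of the form known from the transition $0\to1$ \cite{Deng2023},
\begin{equation}
U\simeq-\frac{C_3P}{R^3}+\frac{C_6(\theta)}{R^6},\qquad P=\frac{3\cos^2\theta-1}{2},
\label{eq:U}
\end{equation}
where $\theta$ is the polar angle of $\bm R$ and
\begin{equation}
C_3=\frac{2u^2v^2}{2J+3}\times\begin{cases}2,&q_0=0,\\-1/(2J+1),&q_0=-1.\end{cases}
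\label{eq:C3}
\end{equation}
The first-order term is small at large $J$ because it involves only the weak driven transition. The second-order term is dominated by a different process. One molecule makes the strong transition $a_J\to b_{J+1}$ into a dark state, while its partner supplies the rotational quantum. The transition dipoles of this process approach $d_0/\sqrt2$. At the detunings used below, its final states lie under the entrance channel, so it is repulsive.

For linear polarization, $J\geq2$ and $\Delta\geq0$, we obtain the closed form (Supplementary Information)
\begin{equation}
C_6=\frac{C_3\,[F_0P^2+F_1Z-F_2(1-P)^2]}{2(2J+3)\Oe},
\label{eq:C6}
\end{equation}
where $Z=(1-P)(1+2P)\geq0$, $n=2J+1$, and
\begin{align}
F_0&=J(J+1)\frac{y+1}{y+1/n}+4(1-3u^2v^2),\nonumber\\
F_1&=2+\frac{J+1}{2y+1}+\frac{J(2y+1)+(4J+1+2/y)/n}{2y+5+2/y-4J/n},\nonumber\\
F_2&=\frac{J}{2J-1}.
\end{align}
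The square bracket $F$ in Eq.~(\ref{eq:C6}) satisfies
\begin{equation}
F\geq(J^2+J-5)P^2+\Big(\frac23+\frac{2J}5\Big)Z>0
\label{eq:F}
\end{equation}
in every direction.

A positive $C_6$ does not by itself imply shielding, because the repulsion must overcome the attraction before perturbation theory fails. This is where $J=0$ falls short. On the polarization axis the effect can be seen exactly: $\epsilon+V/R^3$ has an eigenvalue at the threshold energy when
\begin{equation}
R^3=\frac{J(J+1)(y+1)}{2(2J+3)(y+1/n)\Oe}.
\label{eq:axis}
\end{equation}
This radius vanishes for $J=0$. At large $J$, in contrast, the potential (\ref{eq:U}) becomes repulsive in all directions while $R^{-3}$ is still a fraction $O(J^{-1/2})$ of $W$.

\section*{An unbounded ratio of elastic to inelastic collisions}

We now increase $J$ and the field strength together. Let $\nu=1$ and $y=J$ for linear polarization, and $\nu=2$ and $y=5J^2$ for circular polarization. We choose
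\begin{equation}
W=\kappa J^{7\nu},\qquad\Omega=\frac{2W}{\sqrt y},\qquad\Delta=W\Big(1-\frac1y\Big).
\label{eq:sequence}
\end{equation}
The associated radius, barrier scale and temperature are
\begin{equation}
\rho=\Big(\frac\Lambda W\Big)^{1/3},\qquad\Ub=\frac{W}{yJ},\qquad T=\frac{\tau}{C_3^2}.
\label{eq:scales}
\end{equation}
Small $\tau$ corresponds to the threshold regime of dipolar scattering.

Let $S(E)$ be the block of the exact scattering matrix that takes $|{++}\rangle$ to $|{++}\rangle$. It acts on odd partial waves for fermions and on even ones for bosons. We define
\begin{equation}
N_\text{el}=\operatorname{Tr}|S-1|^2,\qquad N_\text{in}=\operatorname{Tr}(1-S^\dagger S),
\end{equation}
so that every other outcome counts as loss. As in a trap of finite depth, we average over a truncated thermal distribution,
\begin{equation}
\beta_\text{el,in}=4\pi\,\frac{\int_0^{10T}N_\text{el,in}(E)\,e^{-E/T}dE}{\int_0^{10T}\sqrt E\,e^{-E/T}dE}.
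\label{eq:beta}
\end{equation}
Any fixed cutoff may replace the number 10.

As usual \cite{Karman2025}, field-linked states are defined as bound states of the entrance adiabat $U(\bm R)$. This is the exact eigenvalue of $\epsilon+V/R^3$ that connects to $|{++}\rangle$. For linear polarization, the dressed state with $m=-J$ is degenerate with $|{+}\rangle$. In that case we define $U$ among the co-rotating states, $m_1,m_2\geq0$. No such restriction enters $S$, and reversal of the rotation counts as loss.

Our main result is the following. \emph{There are positive constants $\Lambda$, $\kappa$ and $\tau_0$ such that, for any fixed $0<\tau\leq\tau_0$, all sufficiently large $J$, and any short-range dynamics with $R_0\leq\rho$:}

\emph{(i) The barrier is closed. In all directions, $U\geq c\,\Ub$ for $\rho\leq R\leq10\rho$, and $\Ub/T\geq cJ$.}

\emph{(ii) There is no field-linked state. With a hard wall at $R=\rho$, the operator $p^2+U$ is nonnegative.}

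\emph{(iii) For every $N$, the rate coefficients obey}
\begin{equation}
\beta_\text{in}\leq A_NJ^{-N},\qquad\beta_\text{el}\geq c\,C_3^2\sqrt T.
\label{eq:rates}
\end{equation}
\emph{The positive constants $c$ and $A_N$ depend neither on $J$ nor on the short-range dynamics. Consequently,}
\begin{equation}
\frac{\gamma}{J^N}=\frac{\beta_\text{el}}{J^N\beta_\text{in}}\longrightarrow\infty\qquad(J\to\infty).
\label{eq:gamma}
\end{equation}

The proof is given in the Supplementary Information. It compares the collision with a reference problem that has only one open channel. The two problems differ in three places: inside the barrier, at the large momenta released by a nonadiabatic transition, and at reversed rotation. Slow pairs have superpolynomially small weight in each. A trace inequality turns these weights into a bound on the thermal loss rate, even if the short-range region has resonances.

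\section*{Discussion}

In the universal model, Eq.~(\ref{eq:gamma}) eventually exceeds any finite benchmark, including the ratios calculated for the transitions $0\to1$ and $1\to2$ and for double shielding \cite{Schindewolf2022,Dutta2026,Jozwiak2026}. The single-field optimum of Ref.~\cite{Jozwiak2026} is therefore not a limit on single-field shielding in general. With only one frequency present, the loss by photon exchange between two fields \cite{Karman2025} is absent. The elastic rate retains at least the scale of threshold dipolar scattering \cite{Bohn2009}, although that scale decreases as a power of $J$.

For $^{23}$Na$^{40}$K, $R_3\approx6.9\,\mu$m and $E_3$ corresponds to $3.4$\,Hz. The transition $3\to4$ lies at $22.6$\,GHz. At the parameters of Ref.~\cite{Schindewolf2022}, $\Omega=2\pi\times11$\,MHz and $\Delta=2\pi\times8$\,MHz, linear polarization gives an effective dipole moment $d_0\sqrt{C_3/2}\approx0.51$\,D, compared with $0.63$\,D in that experiment. Moderate values of $J$ thus preserve strong dipolar interactions.

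The result has clear limits. We have not evaluated the constants, and the proof does not certify good shielding at $J=3$ or any other specific $J$. Equation~(\ref{eq:H}) requires $W$ to be small compared with the rotational constant, so a real molecule can follow the sequence (\ref{eq:sequence}) only a finite way. Whether NaK can outperform double shielding within that range is a question for coupled-channel calculations. We have also neglected hyperfine structure, polarization errors and one-body loss, and we make no claim of a temperature below the measured $0.23\,T_\text{F}$.

\section*{Conclusion}

In a stretched rotational state, the microwave can drive a weak transition while the collision couples through a strong one. This separates the attraction that binds molecules from the repulsion that protects them. Within the rotating-wave model, one linearly or circularly polarized field then provides an arbitrarily large elastic-to-inelastic ratio in three dimensions without field-linked states.

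\clearpage
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section*{Supplementary Information}

\subsection*{Conventions}

We write $e=|{++}\rangle$. Positive constants $c$ and $C$ are independent of $J$ and may change from line to line. The notation $X\asymp Y$ means $cY\leq X\leq CY$. We fix $\delta$ (introduced below), $\Lambda$, $\kappa$ and $\tau$ in this order, and then take $J$ large. A quantity is \emph{negligible} if it is $O(J^{-N})$ for every $N$. The trace norm is $\|\cdot\|_1$. All operators below respect particle exchange, so the estimates apply to either statistics.

Let $s=W-\Delta=W/y$ be the light shift. Equations~(\ref{eq:C3}), (\ref{eq:sequence}) and (\ref{eq:scales}) give
\begin{gather}
|C_3|\asymp J^{-2\nu},\qquad T/\Ub\asymp J^{1-2\nu},\nonumber\\
\Ub=s/J,\qquad\rho\sqrt{\Ub}\asymp J^{(4\nu-3)/6}.
\label{eq:orders}
\end{gather}
In particular, $T/\Ub\leq C/J$ and $\rho\sqrt{\Ub}\geq cJ^{1/6}$.

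\subsection*{Dressed states}

For linear polarization, let $\Pi$ project onto $m_1,m_2\geq0$. For circular polarization, let $\Pi=1$. We set $\Vt=\Pi V\Pi$ and work in the range of $\Pi$. There, $3/5\leq r_m-1\leq y/2$ for all $m\neq J$.

Because $\Omega^2/4=Ws$, the upper dressed energies $\lambda_m\geq W$ satisfy $(\lambda_m-W)(\lambda_m+s)=Ws(r_m-1)$. It follows that
\begin{equation}
\tfrac12s(r_m-1)\leq\lambda_m-W\leq s(r_m-1)\leq\tfrac12W.
\end{equation}
The weight of the $b$ state in an upper dressed state is at most $r_ms/W$. Lower dressed states have energies $\Delta-\lambda_m\in[-W,0]$, and dark states have energy zero.

Let $\Pi_u$ project onto pairs in which both molecules are in upper dressed states, and let $\Pi_l=\Pi-\Pi_u$ and $\Pi'=\Pi_u-|e\rangle\langle e|$. Then
\begin{align}
&-4W\leq\epsilon\leq-W/2&&\text{on }\Pi_l,\nonumber\\
&\epsilon\geq\max\{3s/10,\ s(r_{m_1}+r_{m_2})/9\}&&\text{on }\Pi'.
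\label{eq:gaps}
\end{align}
We use the weight $M=|\epsilon|+s|e\rangle\langle e|\geq3s/10$.

Let $\Pi_x$ project onto states with exactly one molecule in $J+1$. With molecular axes $\bm n_1$ and $\bm n_2$,
\begin{equation}
V=\Pi_x\,[\bm n_1\cdot\bm n_2-3(\bm n_1\cdot\hat{\bm R})(\bm n_2\cdot\hat{\bm R})]\,\Pi_x,
\end{equation}
so $\|V\|\leq2$. The projector $\Pi_x$ is bounded by the number of molecules in $b$ states. By Eq.~(\ref{eq:gaps}), the ratio $W\|\Pi_xf\|^2/\|M^{1/2}f\|^2$ is therefore at most 2, 9 and 2 on $e$, $\Pi'$ and $\Pi_l$, respectively. The Cauchy--Schwarz inequality gives
\begin{equation}
\|\Pi_xM^{-1/2}\|^2\leq\frac{13}W,\quad\|M^{-1/2}\Vt M^{-1/2}\|\leq\frac{26}W.
\label{eq:relative}
\end{equation}
The expansion parameter is thus $1/(WR^3)$, uniformly in $J$, although some gaps are only of order $s$.

\subsection*{Second-order potential}

The dipole matrix element for $a_m\to b_{m+q}$ is $c_q(m)/\sqrt{2J+3}$, where $c_q\geq0$ and
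\begin{align}
c_0(m)^2&=[(J+1)^2-m^2]/n,\nonumber\\
c_{\pm1}(m)^2&=(J\pm m+1)(J\pm m+2)/(2n).
\end{align}
By axial symmetry we may take $\bm R$ in the $xz$ plane. In the spherical basis, the tensor $1-3\hat{\bm R}\hat{\bm R}$ is then a symmetric matrix with elements
\begin{gather}
D_{00}=-2P,\quad D_{\pm1,\pm1}=P,\quad D_{1,-1}=1-P,\nonumber\\
D_{0,\pm1}=\pm3\sin\theta\cos\theta/\sqrt2,\quad D_{01}^2=Z.
\end{gather}
Writing $[ba]=(b\otimes a+a\otimes b)/\sqrt2$ and $m'=J+q_0-q'$, we have
\begin{equation}
Ve=\frac{\sqrt2uv}{2J+3}\sum_{q,q'}D_{qq'}\,c_q(J)\,c_{q'}(m')\,[b_{J+q}a_{m'}].
\label{eq:Ve}
\end{equation}
The term $q=q'=q_0$ gives $\langle e,Ve\rangle=-C_3P$. The second-order coefficient is $C_6=\langle Ve,GVe\rangle$, where $G=-\epsilon^{-1}$ on $\Pi'+\Pi_l$ and $Ge=0$.

\emph{Linear polarization.} The sum in Eq.~(\ref{eq:Ve}) consists of five terms,
\begin{align}
&P\sqrt{J(J+1)}\,[b_{J+1}a_{J-1}]-2P\,[b_Ja_J]\nonumber\\
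&+D_{01}\sqrt{J+1}\,[b_{J+1}a_J]\nonumber\\
&+D_{01}\big(\sqrt J\,[b_Ja_{J-1}]-n^{-1/2}[b_{J-1}a_J]\big)\nonumber\\
&+(1-P)\sqrt{J/n}\,[b_{J-1}a_{J-1}].
\label{eq:five}
\end{align}
They belong to different pairs $\{m_1,m_2\}$, which $G$ does not mix. For this calculation we use $\Omega/2$ as the energy unit and set $x=\sqrt y$. Then $W=x$, $\Delta=x-1/x$ and $\Oe=x+1/x$. In the basis $(a_m,b_m)$,
\begin{equation}
(z-h)^{-1}=\frac1{z(z-\Delta)-r_m}\begin{pmatrix}z&\sqrt{r_m}\\\sqrt{r_m}&z-\Delta\end{pmatrix},
\label{eq:res}
\end{equation}
with $r_J=1$ and $r_{J-1}=4J/n\equiv r$.

In the first and third terms one molecule is dark, so $z=2x$. The expectation values of $\Oe G$ in the corresponding normalized states are $(y+1)/(y+1/n)$ and $(2y+2)/(2y+1)$.

The state in the second term has weight $(u^2-v^2)^2$ at an energy $\Oe$ below threshold and weight $2u^2v^2$ at $2\Oe$ below threshold. Its expectation value is $1-3u^2v^2$.

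In the fifth term, eliminating the $aa$ and $bb$ components gives $\langle G\rangle^{-1}=\Oe-r(x+1/x)$. The expectation value of $\Oe G$ is $1/(1-r)=-n/(2J-1)$.

In the fourth term, we expand the molecule with $m=J$ in its two dressed states. Up to a sign and a factor $(1+y)^{-1/2}$, its partner is left in the vector $(\sqrt J,-x/\sqrt n)$ with $z=x$, or in $(x\sqrt J,1/\sqrt n)$ with $z=2x+1/x$. By Eq.~(\ref{eq:res}), the first vector contributes
\begin{equation}
\frac{J-4J/n+1/n}{1-r}=-(J-1)
\end{equation}
to $F_1$. The second contributes the last fraction in $F_1$. Adding the five terms gives Eq.~(\ref{eq:C6}).

For $J\geq2$ and $y\geq1$, we have $F_0\geq J(J+1)+1$ and $F_2\leq2/3$. Also $F_1\geq2+J(2y+1)/(2y+27/5)\geq2+2J/5$. The identity
\begin{equation}
(1-P)^2=9P^2+2Z-(1+2P)^2
\end{equation}
then yields Eq.~(\ref{eq:F}). Since $Z+4P^2\geq7/8$, both $F$ and the squared norm of (\ref{eq:five}) are $\asymp J^2P^2+J$.

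On the axis, $V$ conserves $m_1+m_2$. On the states $[b_Ja_J]$ and $d=[b_{J+1}a_{J-1}]$, the operator $V/R^3$ acts as
\begin{equation}
t'\begin{pmatrix}-2&g\\g&0\end{pmatrix},\quad t'=\frac{R^{-3}}{2J+3},\quad g=\sqrt{J(J+1)}.
\end{equation}
Hence $\epsilon+V/R^3$ annihilates $e+\sqrt2uv\,gt'Gd$ exactly when $g^2t'\langle d,Gd\rangle=2$. This is Eq.~(\ref{eq:axis}).

\emph{Circular polarization.} Now $b_J$ and $b_{J+1}$ are both dark. The values of $c_q(J)^2$ for $q=1,0,-1$ are $J+1$, $1$ and $1/n$. Those of $c_{q'}(m')^2$ are $J(2J-1)/n$, $4J/n$ and $1/n$. The part of the sum (\ref{eq:Ve}) with $q=0,1$ therefore has squared norm $\asymp J^2P^2+J$. It lies in an invariant subspace of $\epsilon$ on which $G\asymp1/W$, by Eq.~(\ref{eq:gaps}). The part with $q=-1$ is orthogonal to this subspace and has norm $O(1)$. By Eq.~(\ref{eq:relative}), its contribution to $\langle G\rangle$ is $O(1/W)$, which is smaller by a factor $O(1/J)$.

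For both polarizations and large $J$, we conclude that
\begin{equation}
C_6\asymp\frac{\|Ve\|^2}{W}\asymp\frac{P^2+1/J}{yW}.
\label{eq:C6order}
\end{equation}
The constants here are independent of $W$ and $\theta$.

\subsection*{Barrier and absence of field-linked states}

Let $0\leq t\leq W/\Lambda$ and $L_t=-\Pi_l(\epsilon+t\Vt)\Pi_l$. For large $\Lambda$, $L_t\geq3W/8$ on $\Pi_l$. We claim that there is a $\delta>0$ such that every $f=\alpha e+f'$ with $f'=\Pi'f'$ satisfies
\begin{multline}
\langle f,(\epsilon+t\Vt)f\rangle+(1-\delta)\langle\xi,L_t^{-1}\xi\rangle\\
\geq U_-|\alpha|^2+\delta\|M^{1/2}f'\|^2,
\label{eq:local}
\end{multline}
where $\xi=t\Pi_l\Vt f$ and $U_-=-C_3Pt+C_6t^2/2$.

Write $C_6=C_+-C_-$, with $C_+=\|M^{-1/2}\Pi_lVe\|^2$ and $C_-=\|M^{-1/2}\Pi'Ve\|^2$. Equations~(\ref{eq:relative}) and (\ref{eq:C6order}) give $C_++C_-\leq C\,C_6$. For any vector $l$ in $\Pi_l$,
\begin{equation}
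\langle\xi,L_t^{-1}\xi\rangle\geq2\operatorname{Re}\langle l,\xi\rangle-\langle l,L_tl\rangle.
\end{equation}
We choose $l=\alpha tM^{-1}\Pi_lVe$ and abbreviate $X=\|M^{1/2}f'\|$. Then Eq.~(\ref{eq:relative}) implies
\begin{align}
\langle\xi,L_t^{-1}\xi\rangle&\geq\Big(1-\frac{52}\Lambda\Big)|\alpha|^2t^2C_+-\frac{26}\Lambda X^2,\nonumber\\
\langle f,(\epsilon+t\Vt)f\rangle&\geq-C_3Pt|\alpha|^2-2|\alpha|t\sqrt{C_-}\,X\nonumber\\
&\quad+\Big(1-\frac{26}\Lambda\Big)X^2.
\end{align}
The magnitude of the cross term is at most $|\alpha|^2t^2C_-/(1-2\delta)+(1-2\delta)X^2$. On the left of Eq.~(\ref{eq:local}), the coefficient of $|\alpha|^2t^2$ is therefore at least $C_6-C(\delta+1/\Lambda)C_6$, and that of $X^2$ is at least $2\delta-52/\Lambda$. Taking $\delta$ small and then $\Lambda$ large proves the claim.

Completing the square in $Pt$ and using Eq.~(\ref{eq:C6order}), we find
\begin{equation}
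U_-\geq\frac{c\,t^2}{JyW}-C\,C_3^2yW\geq\Ub\Big[c\frac{t^2}{W^2}-\frac CJ\Big].
\label{eq:Uminus}
\end{equation}

Now let $t=R^{-3}$ with $R\geq\rho$. The eigenvalues of $\epsilon+t\Vt$ form one group below $-3W/8$ and one above $-2W/\Lambda$. The adiabat $U$ is the lowest of the upper group. Its eigenvector has an upper component $f$ and a lower component $(L_t+U)^{-1}\xi$. If $U\leq\delta W/4$, then $(L_t+U)^{-1}\geq(1-\delta)L_t^{-1}$, so $U\|f\|^2$ is at least the left side of Eq.~(\ref{eq:local}). In either case,
\begin{equation}
U\geq\min\{U_-,\,cs\}.
\end{equation}
Together with Eqs.~(\ref{eq:orders}) and (\ref{eq:Uminus}), this proves (i).

Minimizing $R/4+C_6/(2R^3)$ over $R$ shows that $U_-\geq-1/(4R^2)$ whenever $(C_3P)^4\leq2C_6/27$. This condition holds for small $\kappa$, because $C_6\geq cP^2/(yW)$ and $C_3^4yW\leq C\kappa$. Hardy's inequality, $p^2\geq1/(4R^2)$, then proves (ii).

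\subsection*{A reference problem without loss}

Fix a smooth function $0\leq\chi\leq1$ that vanishes below 1 and equals one above 2. Let $K(p)=WK_1(p/\sqrt W)$, with a fixed smooth $K_1$ chosen such that $0\leq K\leq W/4$, $K=p^2$ for $p\leq\sqrt W/4$, and $K$ is constant for $p\geq\sqrt W/2$. Apart from a delta function, the kernel of $K$ decays rapidly on the scale $W^{-1/2}$. On the range of $\Pi$, define
\begin{multline}
\Ht=\Pi_up^2+\Pi_lK(p)+\epsilon+t(R)\Vt\\
+\Ub[1-\chi(R/2\rho)]\Pi_u,
\end{multline}
where $t(R)=\chi(R/\rho)/R^3\leq W/\Lambda$.

Let $I=[0,10T]$, and let $\cE$ be the spectral projector of $\Ht$ for $I$. At large distance, the lower channels of $\Ht$ have total energies at most $-W/4$. The other upper channels open at $3s/10$ or higher, which is above $I$. Thus $e$ is the only open channel in $I$. The potential decays as $R^{-3}$, so standard short-range scattering theory \cite{Yafaev} gives a unitary scattering matrix $\tilde S(E)$ for almost every $E\in I$.

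Let $\Theta=\chi(R/4\rho)$. The two problems are related by
\begin{align}
Y&=H\Theta-\Theta\Ht\nonumber\\
&=\Theta\Pi_l(p^2-K)+[p^2,\Theta]+\Theta(1-\Pi)\frac V{R^3},
\label{eq:Y}
\end{align}
acting on the range of $\Pi$. This operator contains no information about the short-range region. We now show, term by term, that
\begin{equation}
\|Y\cE\|_1\ \text{is negligible}.
\label{eq:Ysmall}
\end{equation}

\subsection*{Large momenta}

Let $\zeta=\chi(8p/\sqrt W)$, so that $p^2-K=(p^2-K)\zeta$. In the variables $\bm R/\rho$ and $\bm p/\sqrt W$, the operator $\Ht/W$ is semiclassical with parameter $\hbar_*=1/(\rho\sqrt W)\asymp J^{-7\nu/6}$. The $j$th derivatives of its potential, $j\geq1$, are $O((1+R/\rho)^{-3-j})$ in matrix norm, uniformly in $J$.

For $p\geq\sqrt W/16$, the symbol of $\Ht-t\Vt$ is at least $W/256$ on $\Pi_u$ and at most $-W/4$ on $\Pi_l$. Since $\|t\Vt\|\leq2W/\Lambda$, the symbol of $(\Ht-z)/W$ is uniformly invertible there for $|z|\leq W/1000$ and large $\Lambda$. After its upper columns are divided by $1+p^2/W$, it is an elliptic symbol of order zero in this region.

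The elliptic parametrix construction \cite{Zworski,Wunsch2000} gives, to any order $N$,
\begin{equation}
\mathcal A(z)(\Ht-z)=\zeta-\mathcal R(z),
\end{equation}
with $\mathcal A$ and $\mathcal R$ analytic in $z$. Each order gains a factor $\hbar_*$ and one power of decay in both position and momentum. For large $N$, the trace norm of $(1+p^2/W)\mathcal R$ is therefore $O(J^2\hbar_*^{N-3})$, where $J^2$ accounts for the number of internal states. We multiply by $(\Ht-z)^{-1}\cE$ and integrate around $|z|=W/1000$. The analytic term drops out, leaving
\begin{equation}
\zeta\cE=-\frac1{2\pi i}\oint\mathcal R(z)(\Ht-z)^{-1}\cE\,dz.
\end{equation}
On the contour, $\|(\Ht-z)^{-1}\cE\|\leq C/W$. Hence
\begin{equation}
\|(1+p^2/W)\zeta\cE\|_1\ \text{is negligible}.
\label{eq:highp}
\end{equation}
This bounds the first term of Eq.~(\ref{eq:Y}). It also lets us replace $\cE$ by $(1-\zeta)\cE$ in the other two terms, and it shows that $\|p^2\cE\|\leq CW$.

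\subsection*{Penetration of the barrier}

For a wave function with components $w_u=\Pi_uw$ and $w_l=\Pi_lw$, define
\begin{equation}
\|w\|_+^2=\|\nabla w_u\|^2+\Ub\|w_u\|^2+W\|w_l\|^2,
\end{equation}
and let $\|\cdot\|_-$ be the dual norm. We first show that
\begin{equation}
\|w\|_+\leq C\|\Ht w\|_-
\label{eq:coercive}
\end{equation}
if $w$ is supported in $R\leq10\rho$.

Put $\Phi=\Ht w$, $\xi=t\Pi_l\Vt w_u$ and $\mathcal L=L_t-K$. Then $W/8\leq\mathcal L\leq L_t$, so $\mathcal L^{-1}\geq L_t^{-1}$. Substituting $w_l=\mathcal L^{-1}(\xi-\Phi_l)$ into the equation for the upper component gives
\begin{multline}
\langle w_u,\Ht w_u\rangle+\langle\xi,\mathcal L^{-1}\xi\rangle\\
=\langle w_u,\Phi_u\rangle+\langle\xi,\mathcal L^{-1}\Phi_l\rangle.
\end{multline}
We apply Eqs.~(\ref{eq:local}) and (\ref{eq:Uminus}) pointwise. For $R\leq2\rho$, the added potential $\Ub$ outweighs the term $-C\Ub/J$. For $2\rho\leq R\leq10\rho$, we have $t\geq W/(1000\Lambda)$. The left side is thus at least
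\begin{equation}
\|\nabla w_u\|^2+c\,\Ub\|w_u\|^2+\delta\langle\xi,\mathcal L^{-1}\xi\rangle.
\end{equation}
By the Cauchy--Schwarz inequality on the right side, this expression is at most $C\|\Phi\|_-^2$. The formula for $w_l$ gives the same bound for $W\|w_l\|^2$, which proves Eq.~(\ref{eq:coercive}).

Choose cutoffs $\eta_1,\dots,\eta_N$, smooth on the scale $\rho$ and supported in $R\leq10\rho$. Let $\eta_1=1$ for $R\leq9\rho$, and let $\eta_{j+1}=1$ within a distance of order $\rho$ of the support of $\eta_j$. Denote by $X_j$ the norm of $\eta_j\cE$ as a map from $L^2$ to the space with norm $\|\cdot\|_+$. We apply Eq.~(\ref{eq:coercive}) to
\begin{equation}
\Ht\eta_j\cE=\eta_j\cE\Ht\cE+[\Ht,\eta_j]\cE.
\end{equation}
The first term has dual norm at most $10TX_j/\Ub$ and can be absorbed on the left. For the commutator, integration by parts gives
\begin{equation}
|\langle w_u',[p^2,\eta_j]w_u\rangle|\leq\frac{C}{\rho\sqrt{\Ub}}\|w'\|_+\|\eta_{j+1}w\|_+.
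\end{equation}
In the lower channels, $\|[K,\eta_j]\|\leq C\sqrt W/\rho$. The operator $\eta_jK(1-\eta_{j+1})$ is negligible because the kernel of $K$ decays rapidly. By Eq.~(\ref{eq:orders}),
\begin{equation}
X_j\leq CJ^{-1/6}X_{j+1}+\text{negligible},
\end{equation}
with $C$ depending on $N$. Since $X_N\leq C\sqrt W$ and $N$ is arbitrary, $\|\eta_1\cE\|$ is negligible.

The operator $[p^2,\Theta](1-\zeta)$ has a smooth symbol of compact support, so its trace norm is polynomially bounded in $J$. Its product with $\eta_1\cE$ therefore has negligible trace norm. So does its product with $1-\eta_1$, because the supports of $\nabla\Theta$ and $1-\eta_1$ are separated by at least $\rho=W^{-1/2}/\hbar_*$. This bounds the second term of Eq.~(\ref{eq:Y}).

\subsection*{Reversal of the rotation}

The third term of Eq.~(\ref{eq:Y}) occurs only for linear polarization. We bound it with a weighted estimate of Combes--Thomas type \cite{Combes1973}. For $1\leq j\leq J$, let $Q_j$ project onto $0\leq\min(m_1,m_2)\leq J-j$, and let $Q_0=\Pi$. The interaction changes each $m$ by at most one, so
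\begin{equation}
Q_j\Vt=Q_j\Vt Q_{j-1},\quad(1-\Pi)V\Pi=(1-\Pi)VQ_J.
\end{equation}
All other terms of $\Ht$ commute with $Q_j$.

For $j\geq1$, a function $w=Q_jw$ has no entrance component. In the following expression the couplings between upper and lower channels cancel, and Eq.~(\ref{eq:relative}) gives
\begin{equation}
\operatorname{Re}\langle w_u-w_l,\Ht w\rangle\geq\Big(\frac12-\frac{26}\Lambda\Big)\|M^{1/2}w\|^2.
\end{equation}
Now conjugate $\Ht$ with the weight $\omega=1+R^2/\rho^2$. This changes the left side by at most $C\rho^{-2}\|w_u\|^2+C\sqrt W\rho^{-1}\|w_l\|^2$, which is a vanishing fraction of $\|M^{1/2}w\|^2$. Therefore,
\begin{equation}
\|M^{1/2}\omega w\|\leq4\|M^{-1/2}\omega Q_j\Ht w\|.
\end{equation}
To ensure finite norms, we carry out this step and the next with the weights $\omega/(1+\omega/\omega_0)$, which obey the same bounds, and then let $\omega_0\to\infty$.

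Let $X_j'=\|M^{1/2}\omega Q_j\cE\|$. The identity
\begin{equation}
Q_j\Ht Q_j\cE=Q_j\cE\Ht\cE-Q_jt\Vt(Q_{j-1}-Q_j)\cE
\end{equation}
yields
\begin{equation}
X_j'\leq\frac{CT}sX_j'+\frac{104}\Lambda X_{j-1}'\qquad(j\geq2).
\end{equation}
For $j=1$ it yields $X_1'\leq C\sqrt W$, because $\omega t\leq2W/\Lambda$. For large $\Lambda$, we conclude that $X_J'\leq C\,2^{-J}\sqrt W$.

By Eq.~(\ref{eq:highp}), the third term of $Y\cE$ equals
\begin{equation}
\big[\Theta(1-\Pi)VR^{-3}(1-\zeta)\omega^{-1}\big]\,\omega Q_J\cE
\end{equation}
up to an error of negligible trace norm. The operator in brackets has a smooth symbol that decays as $R^{-5}$ in position and rapidly in momentum. Its trace norm is thus polynomially bounded. This completes the proof of Eq.~(\ref{eq:Ysmall}).

\subsection*{Inelastic collision rate}

We represent short-range absorption by coupling to additional continua inside $R_0$, so that $H$ is self-adjoint. Let $\cW_\pm$ and $\tilde\cW_\pm$ be the entrance-channel wave operators of $H$ and $\Ht$. They exist by Cook's criterion and are isometries. The scattering operators are $S=\cW_+^\dagger\cW_-$ and $\tilde S=\tilde\cW_+^\dagger\tilde\cW_-$. The following argument is the Birman--Krein trace estimate \cite{BirmanKrein,Yafaev}, adapted to one channel. From here on, $t$ denotes time.

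Let $\phi$ have energies in $I$. The vector $e^{iHt}\Theta e^{-i\Ht t}\tilde\cW_-\phi$ tends to $\cW_-\phi$ as $t\to-\infty$. It tends to $\cW_+\tilde S\phi$ as $t\to+\infty$, because $\tilde S$ is unitary in $I$. We integrate its time derivative and apply $\cW_+^\dagger$. On $I$, this gives
\begin{equation}
\tilde S-S=i\int e^{ip^2t}\,\mathcal Z\,e^{-ip^2t}\,dt,\quad\mathcal Z=\cW_+^\dagger Y\cE\tilde\cW_-.
\end{equation}
Let $\mathcal Z=\sum_jz_j|f_j\rangle\langle g_j|$ be a singular-value decomposition. In the energy representation,
\begin{equation}
\tilde S(E)-S(E)=2\pi i\sum_jz_j|f_j(E)\rangle\langle g_j(E)|.
\end{equation}
Since $\int\|f_j(E)\|\,\|g_j(E)\|\,dE\leq1$, the integral of $\|\tilde S-S\|_1$ over $I$ is at most $2\pi\|Y\cE\|_1$. Moreover,
\begin{equation}
N_\text{in}=\operatorname{Tr}(\tilde S^\dagger\tilde S-S^\dagger S)\leq2\|\tilde S-S\|_1.
\end{equation}
We arrive at
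\begin{equation}
\int_IN_\text{in}(E)\,dE\leq4\pi\|Y\cE\|_1.
\end{equation}
The right side is negligible and independent of the short-range dynamics. With Eq.~(\ref{eq:beta}), this proves the first bound in (iii).

\subsection*{Elastic collision rate}

Let $e_1=GVe$ and $e_2=GVe_1$. Equation~(\ref{eq:relative}) gives $\|M^{1/2}e_j\|\leq(26/W)^j\sqrt s$, and hence $\|e_j\|\leq CW^{-j}$. The vector $e_*=e+e_1/R^3+e_2/R^6$ satisfies
\begin{equation}
\Big(\epsilon+\frac V{R^3}\Big)e_*=\Big(-\frac{C_3P}{R^3}+\frac{C_6}{R^6}\Big)e+\frac{Ve_2}{R^9}.
\end{equation}
Define $Y_1\phi=H(\Theta e_*\phi)-\Theta e_*p^2\phi$. Along the sequence (\ref{eq:sequence}), we have $\rho^3\leq C|C_3|^3$, $C_6\leq C|C_3|^4$ and $W^{-2}\leq C|C_3|^7$. Therefore, pointwise,
\begin{equation}
\Big|Y_1\phi+\frac{C_3P}{R^3}e\phi\Big|\leq C\sum_{j=5}^9\frac{|C_3|^{j-2}}{R^j}\big(|\phi|+R|\nabla\phi|\big).
\label{eq:Y1}
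\end{equation}

Take a fixed normalized wave packet with a smooth energy profile supported in $[1,2]$. Let it have partial wave $\ell=9$ for fermions or $\ell=8$ for bosons, with $m_\ell=0$. Rescale it to a packet $\phi$ with energies in $[T,2T]$, and write $\phi_t=e^{-ip^2t}\phi$. The packet vanishes as $R^\ell$ at the origin and has no zero-velocity component. Each term on the right of Eq.~(\ref{eq:Y1}) is thus square integrable, with a norm that is integrable in time. By scaling, the $j$th term has a time-integrated norm of order $\tau^{(j-2)/2}$. The dipolar term has one of order $\sqrt\tau$.

Duhamel's formula now gives $\|\cW_+\phi_t-\Theta e_*\phi_t\|=O(\sqrt\tau)$, and scaling gives $\|\Theta e_*\phi_t-e\phi_t\|=O(\tau^{3/2})$. Both bounds are uniform in $t$. It follows that
\begin{align}
\langle\phi,(S-1)\phi\rangle&=-i\int\langle\cW_+\phi_t,Y_1\phi_t\rangle\,dt\nonumber\\
&=iC_3\int\langle\phi_t,PR^{-3}\phi_t\rangle\,dt+O(\tau).
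\end{align}
The angular average of $P$ is $\ell(\ell+1)/[(2\ell-1)(2\ell+3)]>0$, and the radial integrand is positive. The first term therefore has magnitude $c\sqrt\tau$, and it dominates for $\tau\leq\tau_0$. The energy density of $\phi$ is at most $C/T$, so
\begin{equation}
c\,\tau\leq|\langle\phi,(S-1)\phi\rangle|^2\leq\frac CT\int_T^{2T}N_\text{el}(E)\,dE.
\end{equation}
Equation~(\ref{eq:beta}) gives $\beta_\text{el}\geq c\,\tau/\sqrt T=c\,C_3^2\sqrt T$, which is the second bound in (iii). At fixed $\tau$ this lower bound is of order $J^{-2\nu}$, and Eq.~(\ref{eq:gamma}) follows.

\end{document}
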